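\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Det}{\mathrm{det}_n}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Depth four lower bounds for the determinant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Det$ be the determinant of an $n\times n$ matrix of variables over a field of characteristic zero. It has homogeneous depth four arithmetic circuits of size $2^{O(\sqrt n\log n)}$. Gupta, Kamath, Kayal and Saptharishi obtained the lower bound $2^{\Omega(\sqrt n)}$ under the assumption that the bottom fan-in is $O(\sqrt n)$. We prove the lower bound $2^{\Omega(\sqrt{n\log n})}$ with no assumption on the fan-in. Hence the least size of such a circuit is $2^{n^{1/2+o(1)}}$. We prove the same lower bound for nonhomogeneous depth three circuits with bottom fan-in at most $n^{1-\varepsilon}$.
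\end{abstract}

\section{Introduction}

Throughout, $\F$ is a field of characteristic zero, $[n]$ stands for $\{1,\ldots,n\}$, and logarithms are natural. Let $X=(x_{ij})$ be an $n\times n$ matrix of variables, and let $\Det\in\F[X]$ be its determinant. A {\it depth four circuit} for a polynomial $f$ is an expression
\begin{equation}\label{circuit}
f=\sum_{i=1}^{s}\prod_{j=1}^{m_i}Q_{ij},
\end{equation}
where each $Q_{ij}$ is a nonzero polynomial, written as a linear combination of monomials. Its {\it size} is $s$ plus the number of distinct monomials occurring in the $Q_{ij}$, and its {\it formal degree} is $\max_i\sum_j\deg Q_{ij}$. The circuit is {\it homogeneous} if every $Q_{ij}$ is homogeneous and every product in \eqref{circuit} has the same degree as $f$. A lower bound on this size is also a lower bound on the number of gates, input gates included.

These circuits owe their importance to the depth reduction theorems of Agrawal and Vinay \cite{AV}, Koiran \cite{Koi} and Tavenas \cite{Tav}. A form of degree $n$ with an unrestricted circuit of size polynomial in $n$ has a homogeneous depth four circuit of size $2^{O(\sqrt n\log n)}$. In particular, this applies to $\Det$. The problem we consider is whether the exponent $1/2$ is the right one for the determinant.

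Let us recall the earlier work. Nisan and Wigderson \cite{NW} showed that homogeneous depth three circuits for $\Det$ have size $2^{\Omega(n)}$, and raised the question of depth four. Gupta, Kamath, Kayal and Saptharishi \cite{GKKS4} proved that $s\geq 2^{\Omega(\sqrt n)}$ in a homogeneous circuit \eqref{circuit} for $\Det$, provided that all the $Q_{ij}$ have degree $O(\sqrt n)$. Without this proviso, Kayal, Limaye, Saha and Srinivasan \cite{KLSS1} gave the lower bound $n^{\Omega(\log n)}$ on the size. They then obtained an exponential bound for a Nisan--Wigderson design polynomial \cite{KLSS2}, and Kumar and Saraf \cite{KS} did the same for iterated matrix multiplication. The latter result implies a bound $2^{n^{c}}$ for $\Det$, where $c>0$ is a small constant. Such a reduction does not reach $c=1/2$, since it writes a product of $d$ matrices of order $w\geq d^{\Omega(1)}$ as a determinant of order about $dw$. To our knowledge, the right exponent for the determinant has remained open. We show that it is $1/2$.

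\begin{theo}\label{main}
For all sufficiently large $n$, every homogeneous depth four circuit for $\Det$ over $\F$ has size at least
\[
\exp\left(\frac{1}{200}\sqrt{n\log n}\right).
\]
More generally, fix $0<\varepsilon\leq 1$. For all sufficiently large $n$ and all $D$ with $n\leq D\leq n^{2-\varepsilon}$, every depth four circuit for $\Det$ of formal degree at most $D$, homogeneous or not, has size at least $\exp\left(\frac1{200}\sqrt{\nu\log\nu}\right)$, where $\nu=n^2/D$.
\end{theo}

Our second result needs no bound on the formal degree. The expression \eqref{circuit} is a {\it depth three circuit} if every $Q_{ij}$ has degree at most one. In this case, by its size we mean $s$ plus the number of distinct factors $Q_{ij}$. Its {\it bottom fan-in} is the largest number of variables in a factor. Gupta, Kamath, Kayal and Saptharishi \cite{GKKS3} constructed depth three circuits for $\Det$ of size $2^{O(\sqrt n\log n)}$. Kayal and Saha \cite{KaSa} noted that this construction has bottom fan-in $O(\sqrt n)$, and they proved exponential lower bounds, for other polynomials, against circuits with small bottom fan-in. Superpolynomial lower bounds for $\Det$ with no restriction on the fan-in were first given by Limaye, Srinivasan and Tavenas \cite{LST}. The next theorem shows that the exponent $1/2$ in \cite{GKKS3} cannot be lowered even if each factor is allowed $n$ variables.

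\begin{theo}\label{three}
Fix $0<\varepsilon<1$, and let $n$ be sufficiently large. Consider a depth three circuit for $\Det$ over $\F$ with bottom fan-in at most $b$.
\begin{itemize}
\item[(1)] If $b\leq n^{1-\varepsilon}$, then its size is at least $\exp\left(\frac{\varepsilon}{30}\sqrt{n\log n}\right)$.
\item[(2)] If $n\leq b\leq n^{2-\varepsilon}$, then its size is at least $\exp\left(10^{-6}\,n/\sqrt b\right)$.
\end{itemize}
\end{theo}

The proofs rest on Kayal's shifted partial derivatives \cite{Kay}, in the form developed in \cite{KLSS2,KS}: most variables are set to zero at random, and only squarefree monomials are kept. As in \cite{KLSS2}, we estimate a rank by comparing two traces; see also \cite{Alon}. The use of these tools to remove high powers of sparse linear forms is due to Kayal and Saha \cite{KaSa}. For the determinant, we gain only a constant factor for each derivative, so the rank estimate has to be accurate up to a constant factor for each derivative as well. We achieve this in Theorem \ref{key}. There we add up the shifts of all degrees with geometric weights, which turns the two traces into moments of the number of rook placements in a random diagram.

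\begin{re}
A factor $\sqrt{\log n}$ remains in the exponent between Theorem \ref{main} and the upper bound. We do not decide whether homogeneous depth four circuits for $\Det$ need size $n^{\Omega(\sqrt n)}$. Also, our rank estimate is carried out over the reals, so the theorems make no claim in positive characteristic.
\end{re}

\section{A lower bound for the ideal of minors}

In this section, we attach an ideal to each polynomial and show that the ideal attached to $\Det$ is large. Fix positive integers $k$ and $t$ with $k\leq n/3$, and put
\[
d=n-k,\qquad z=e^{-1/t}.
\]

A {\it diagram} is a set of boxes of the grid $[n]\times[n]$. For a diagram $S$, write
\[
x^S=\prod_{(i,j)\in S}x_{ij},\qquad
\partial_S=\prod_{(i,j)\in S}\frac{\partial}{\partial x_{ij}}.
\]
Given a diagram $G$, let $R_G$ be the quotient of $\F[X]$ by the squares of all the variables and by the variables $x_{ij}$ with $(i,j)\notin G$. This is a graded algebra with basis $\{x^S\colon S\subseteq G\}$. Define the {\it weight} of a homogeneous ideal $I=\bigoplus_j I_j$ of $R_G$ by
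\[
\mu(I)=\frac{1}{(1+z)^{|G|}}\sum_{j\geq0}z^j\dim I_j.
\]
Then $\mu(R_G)=1$, the weight is monotone under inclusion, and
\begin{equation}\label{basic}
\mu(I+I')\leq\mu(I)+\mu(I'),\qquad \mu(gR_G)\leq z^r
\end{equation}
whenever $g$ is homogeneous of degree $r$. The second inequality holds because $\dim (gR_G)_{j+r}\leq\dim (R_G)_j$.

For $f\in\F[X]$, let $I_G(f)$ be the ideal of $R_G$ generated by the images of the degree $d$ components of $\partial_Kf$, where $K$ runs over all diagrams with $k$ boxes. We stress that derivatives are taken in $\F[X]$, and $K$ need not lie in $G$. The ideal $I_G(f)$ depends only on the degree $n$ component of $f$, and
\begin{equation}\label{sum}
I_G(f+g)\subseteq I_G(f)+I_G(g).
\end{equation}

A diagram is a {\it placement} if no two of its boxes share a row or a column. The derivative $\partial_K\Det$ vanishes unless $K$ is a placement, in which case it is the complementary minor up to sign. Thus $I_G(\Det)$ is generated by the images of all the $d\times d$ minors of $X$.

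We need two facts about placements. Let $N$ be chosen uniformly among the placements with $h$ boxes in $[r]\times[r]$, where $r\geq1$ and $0\leq h\leq r$. For a placement $U\subseteq[r]\times[r]$ with $i\leq h$ boxes, symmetry under row and column permutations gives
\begin{equation}\label{spread}
\Pr(U\subseteq N)=\frac{\binom hi}{\binom ri^2\,i!}\leq\frac{1}{\binom ri\,i!}\leq\left(\frac er\right)^i.
\end{equation}
Here we used $\binom ri\geq(r/i)^i$ and $i!\geq(i/e)^i$. Any other diagram is contained in $N$ with probability zero. The second fact is a standard type of second moment estimate; compare \cite{Jan}.

\begin{lem}\label{moment}
Let $k\leq r\leq n$ and $0<p\leq1$. Mark each box of $[r]\times[r]$ independently with probability $p$, and let $Y_r$ be the number of placements consisting of $r-k$ marked boxes. Then
\[
\E Y_r=\binom rk\frac{r!}{k!}\,p^{r-k}
\qquad\text{and}\qquad
\E \left(Y_r^2\right)\leq e^{1/p}\,(\E Y_r)^2.
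\]
\end{lem}

\begin{proof}
Put $h=r-k$. The number of placements with $h$ boxes is $\binom rh^2h!=\binom rk\,r!/k!$, which gives the first formula. Let $N$ and $N'$ be independent uniform placements with $h$ boxes. Given $N$ and $N'$, all their boxes are marked with probability $p^{2h-|N\cap N'|}$. Hence, by \eqref{spread},
\[
\frac{\E \left(Y_r^2\right)}{(\E Y_r)^2}
=\E\,p^{-|N\cap N'|}
\leq\E\sum_{U\subseteq N\cap N'}p^{-|U|}
\leq\sum_{i=0}^h\binom hi\frac{p^{-i}}{\binom ri\,i!}
\leq e^{1/p}.\qedhere
\]
\end{proof}

We now come to the main estimate. The family $\mathcal W$ in its statement will later record the monomials of a circuit that have to vanish in $R_G$.

\begin{theo}\label{key}
Let $\mathcal W$ be a family of diagrams such that
\begin{equation}\label{small}
\sum_{W\in\mathcal W}\left(\frac2k\right)^{|W|}\leq\frac12.
\end{equation}
Then there is a diagram $G$ that contains no member of $\mathcal W$ and satisfies
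\begin{equation}\label{large}
\mu\big(I_G(\Det)\big)\geq\frac{z^n}{4n}\left(\frac{n}{2ekt}\right)^{2k}.
\end{equation}
\end{theo}

\begin{proof}
For a diagram $G$, define a matrix $T_G$ as follows. Its rows are indexed by the diagrams $S\subseteq G$. Its columns are indexed by the triples $(A,B,U)$, where $A$ and $B$ are $d$-subsets of $[n]$ and $U\subseteq G$. The entry in row $S$ and column $(A,B,U)$ is the coefficient of $x^S$ in
\[
x^U\det(x_{ij})_{i\in A,\,j\in B}\in R_G.
\]
This entry is $\pm1$ if $U\subseteq S$ and $S\setminus U$ is a placement with row set $A$ and column set $B$, and it is zero otherwise. The columns of $T_G$ span $I_G(\Det)$. Since $T_G$ is an integer matrix and $\F$ has characteristic zero, we may assume that $\F=\mathbb R$.

Let $H_G=T_GT_G^{\mathsf T}$. Each column of $T_G$ represents a homogeneous element, so $H_G$ is block diagonal, with one block for each value $j$ of $|S|$. The $j$-th block is real symmetric, and its rank equals $\dim I_G(\Det)_j$.

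We choose a pair of diagrams $S\subseteq G$ at random. Each box is put in $G$ with probability $1/k$, and then each box of $G$ is put in $S$ with probability $z/(1+z)$, all choices being independent. A box therefore lies in $S$ with probability
\[
p=\frac{z}{k(1+z)},
\]
and lies in $G\setminus S$ with probability $p/z$. Observe that $1/p\leq(1+e)k<4k$. Set
\[
\alpha(G)=\E\big(H_G(S,S)\mid G\big),\qquad
\beta(G)=\E\Big(\sum_{S'\subseteq G}H_G(S,S')^2\ \Big|\ G\Big).
\]
The entry $H_G(S,S)$ counts the placements with $d$ boxes inside $S$. So it is the random variable $Y_n$ of Lemma \ref{moment}.

\medskip
\noindent
{\bf Claim 1.} For every $G$, we have $\alpha(G)^2\leq\mu(I_G(\Det))\,\beta(G)$.

Given $G$, a fixed subdiagram with $j$ boxes is chosen as $S$ with probability $w_j=z^j/(1+z)^{|G|}$. Let $\theta_{j,1},\theta_{j,2},\ldots$ be the nonzero eigenvalues of the $j$-th block of $H_G$, listed with multiplicity. Then
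\[
\mu\big(I_G(\Det)\big)=\sum_{j,i}w_j,\qquad
\alpha(G)=\sum_{j,i}w_j\theta_{j,i},\qquad
\beta(G)=\sum_{j,i}w_j\theta_{j,i}^2,
\]
and the claim is the Cauchy--Schwarz inequality.

\medskip
Let $\chi(G)=1$ if $G$ contains no member of $\mathcal W$, and let $\chi(G)=0$ otherwise.

\medskip
\noindent
{\bf Claim 2.} We have $\E\big(\chi(G)\alpha(G)\big)\geq\frac12\,\E Y_n$.

For $W\in\mathcal W$ and a placement $M$ with $d$ boxes,
\[
\Pr(M\subseteq S\text{ and }W\subseteq G)=p^d\,k^{-|W\setminus M|}.
\]
By \eqref{spread}, the average of $k^{-|W\setminus M|}$ over all such $M$ is at most
\[
\sum_{U\subseteq W}\left(\frac en\right)^{|U|}\left(\frac1k\right)^{|W|-|U|}
=\left(\frac en+\frac1k\right)^{|W|}\leq\left(\frac2k\right)^{|W|},
\]
where the last step uses $k\leq n/3$. Summing over $M$ and $W$, we get
\[
\E\big((1-\chi(G))\,\alpha(G)\big)\leq\E Y_n\cdot\sum_{W\in\mathcal W}\left(\frac2k\right)^{|W|}\leq\frac12\,\E Y_n.
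\]
As $\E\,\alpha(G)=\E Y_n$, Claim 2 follows.

\medskip
\noindent
{\bf Claim 3.} We have
\[
\E\,\beta(G)\leq n\,z^{-n}\left(\frac{2ekt}{n}\right)^{2k}(\E Y_n)^2.
\]

For $S'\subseteq G$, put $C=S\setminus S'$ and $C'=S'\setminus S$. Suppose that the column $(A,B,U)$ of $T_G$ is nonzero in both rows $S$ and $S'$. Then $U\subseteq S\cap S'$. With $N=(S\cap S')\setminus U$, the two diagrams
\[
S\setminus U=C\cup N\qquad\text{and}\qquad S'\setminus U=C'\cup N
\]
are placements with row set $A$ and column set $B$. This has the following consequences, illustrated in Figure \ref{fig}.
\begin{itemize}
\item[(1)] The diagrams $C$ and $C'$ are disjoint placements with the same row set and the same column set. Each has $n-r$ boxes for some $k\leq r\leq n$.
\item[(2)] The diagram $N$ is a placement with $r-k$ boxes. It is contained in $S$, and it lies in the $r\times r$ grid obtained by deleting the rows and columns of $C$.
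\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[lightgray] (2,0) rectangle (5,3);
\draw (0,0) grid (5,5);
\node at (0.5,4.5) {$C$};
\node at (1.5,3.5) {$C$};
\node at (1.5,4.5) {$C'$};
\node at (0.5,3.5) {$C'$};
\node at (3.5,2.5) {$N$};
\node at (2.5,0.5) {$N$};
\end{tikzpicture}
\caption{Placements $C$, $C'$ and $N$ with $n=5$, $k=1$ and $r=3$.}
\label{fig}
\end{figure}

Given $S$ and $S'$, the placement $N$ determines $(A,B,U)$. So $H_G(S,S')=0$ unless (1) holds, and in that case $|H_G(S,S')|$ is at most the number of placements $N$ as in (2).

Given $S$, the pair $(C,C')$ determines $S'$. For each $r$, the number of pairs as in (1) is at most
\[
\binom{n}{n-r}^2\big((n-r)!\big)^2=\left(\frac{n!}{r!}\right)^2.
\]
A fixed pair arises from some $S'\subseteq G$ exactly when $C\subseteq S$ and $C'\subseteq G\setminus S$. This event has probability $(p^2/z)^{n-r}$, and it is independent of the boxes in the remaining $r\times r$ grid. Therefore
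\begin{equation}\label{beta}
\E\,\beta(G)\leq\sum_{r=k}^n\left(\frac{n!}{r!}\right)^2\left(\frac{p^2}{z}\right)^{n-r}\E\left(Y_r^2\right).
\end{equation}
By Lemma \ref{moment}, we have $\E(Y_r^2)\leq e^{4k}(\E Y_r)^2$ and
\[
\frac{n!}{r!}\,p^{n-r}\,\E Y_r=\frac{\binom rk}{\binom nk}\,\E Y_n\leq\left(\frac rn\right)^k\E Y_n.
\]
Substituting these into \eqref{beta} yields
\[
\E\,\beta(G)\leq e^{4k}z^{-n}(\E Y_n)^2\sum_{r=k}^n\left(\frac rn\right)^{2k}e^{-r/t}.
\]
On the positive reals, the function $r^{2k}e^{-r/t}$ takes its maximum at $r=2kt$. Hence the last sum is at most $n\,(2kt/(en))^{2k}$, and Claim 3 is proved.

\medskip
Finally, Claims 1 and 2 and the Cauchy--Schwarz inequality give
\[
\frac14(\E Y_n)^2\leq\Big(\E\big(\chi(G)\alpha(G)\big)\Big)^2
\leq\E\big(\chi(G)\,\mu(I_G(\Det))\big)\cdot\E\,\beta(G).
\]
By Claim 3, the expectation of $\chi(G)\,\mu(I_G(\Det))$ is at least the right-hand side of \eqref{large}, which is positive. So some $G$ with $\chi(G)=1$ satisfies \eqref{large}.
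\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of Section 2. Call a polynomial $Q$ {\it light} on $G$ if, for every nonempty diagram $K$, the image of $\partial_KQ$ in $R_G$ has no nonzero component of degree greater than $2t|K|$. A linear combination of light polynomials is light, and so is every polynomial of degree at most $2t$. The next lemma adapts the estimate for products in \cite{GKKS4,KLSS2} to the weight $\mu$.

\begin{lem}\label{product}
Let $P$ be a nonzero product of polynomials that are light on $G$. If $\deg P\leq D$ and $kt\leq D$, then
\[
\mu\big(I_G(P)\big)\leq n\,z^n\left(\frac{2e^4D}{kt}\right)^k.
\]
\end{lem}

\begin{proof}
As long as two factors both have degree at most $t$, replace them by their product, which is again light. We arrive at a factorization $P=Q_1\cdots Q_m$ into light polynomials, at most one of which has degree at most $t$. Thus $m\leq D/t+1\leq 2D/t$.

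For $J\subseteq[m]$, put $P_J=\prod_{j\notin J}Q_j$. Let $|K|=k$. By the Leibniz rule, $\partial_KP$ is a sum of terms
\[
P_J\cdot\prod_{j\in J}\partial_{K_j}Q_j,
\]
where the $K_j$ are nonempty and form a partition of $K$. Here $|J|\leq k$, and the image of the second factor in $R_G$ has degree at most $2tk$. It follows that $I_G(P)$ lies in the ideal generated by the homogeneous components of the $P_J$, for $|J|\leq k$, in the degrees $r$ with $\max\{0,d-2tk\}\leq r\leq d$. There are at most $d+1\leq n$ such degrees. By \eqref{basic}, each component generates an ideal of weight at most
\[
z^{d-2tk}=z^ne^{k/t+2k}\leq z^ne^{3k}.
\]
It remains to count the sets $J$. With $y=kt/(2D)\leq1$, we have $my\leq k$, and hence
\[
\sum_{j=0}^k\binom mj\leq y^{-k}(1+y)^m\leq\left(\frac{2eD}{kt}\right)^k.
\]
Multiplying the three bounds gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
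A homogeneous circuit for $\Det$ has formal degree $n$, so it is enough to prove the second assertion. We have $n^\varepsilon\leq\nu\leq n$. Put
\[
\lambda=\sqrt{\nu\log\nu},\qquad
k=\left\lfloor\frac{\lambda}{100}\right\rfloor,\qquad
t=\left\lfloor\frac{\lambda}{100\log\nu}\right\rfloor.
\]
For $n$ large in terms of $\varepsilon$,
\[
t\geq1,\qquad 2\sqrt\nu\leq k\leq\frac n3,\qquad kt\leq\frac{\nu}{10^4}\leq D.
\]
Suppose that \eqref{circuit} is a circuit for $\Det$ of formal degree at most $D$ and size $L<e^{\lambda/200}$.

Let $\mathcal W$ consist of the diagrams $W$ with the following property: for some monomial $u$ occurring in one of the $Q_{ij}$ and some nonempty diagram $K$, the derivative $\partial_Ku$ is a nonzero scalar multiple of $x^W$, and $|W|>2t|K|$. Each such monomial $u$ involves at most $D$ variables, so at most $D^j$ diagrams $K$ with $j$ boxes satisfy $\partial_Ku\neq0$. Since $2/k\leq\nu^{-1/2}$ and
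\[
D\nu^{-t}\leq D\nu\,e^{-\lambda/100}=n^2e^{-\lambda/100},
\]
we obtain, for large $n$,
\[
\sum_{W\in\mathcal W}\left(\frac2k\right)^{|W|}
\leq L\sum_{j\geq1}\left(D\nu^{-t}\right)^j
\leq 2n^2e^{-\lambda/200}\leq\frac12.
\]

Take $G$ as in Theorem \ref{key}. Let $u$ be a monomial of the circuit and $K$ a nonempty diagram. If the image of $\partial_Ku$ in $R_G$ is nonzero, then $\partial_Ku$ is a nonzero scalar multiple of $x^W$ for some $W\subseteq G$. This $W$ does not belong to $\mathcal W$, so $|W|\leq2t|K|$. Thus $u$ is light on $G$, and hence so is every $Q_{ij}$.

Combining \eqref{basic}, \eqref{sum}, \eqref{large} and Lemma \ref{product}, we find that
\[
\frac{z^n}{4n}\left(\frac{n}{2ekt}\right)^{2k}\leq L\,n\,z^n\left(\frac{2e^4D}{kt}\right)^k.
\]
Because $8e^7<10^4$, this gives
\[
4n^2L\geq\left(\frac{\nu}{8e^6kt}\right)^k\geq e^k\geq e^{\lambda/100-1}.
\]
For large $n$, this contradicts $L<e^{\lambda/200}$.
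\end{proof}

\section{Proof of Theorem \ref{three}}

A depth three circuit may have a very large formal degree, so Lemma \ref{product} is of no use here. Instead, we work modulo the $t$-th powers of the linear forms in the circuit. We first bound the weight that is lost in this way.

\begin{lem}\label{power}
Let $r\geq1$, and let $\ell\in R_G$ be a homogeneous linear form involving fewer than $r$ variables. Then
\[
\mu(\ell^tR_G)\leq2e^{-t^2/(2r)}.
\]
If $r\leq t$, then $\ell^t=0$.
\end{lem}

\begin{proof}
Let $U\subseteq G$ be the support of $\ell$, and let $a=|U|$. If $a<t$, then $\ell^t=0$, which proves the last assertion. So assume that $a\geq t$. Since $R_G=R_U\otimes R_{G\setminus U}$, the weight of $\ell^tR_G$ in $R_G$ equals the weight of $\ell^tR_U$ in $R_U$. Moreover,
\[
\dim(\ell^tR_U)_j\leq\min\left\{\binom aj,\binom a{j-t}\right\}.
\]
Let $Z$ be binomially distributed with parameters $a$ and $z/(1+z)$. Using the first bound for $j\geq\E Z+t/2$ and the second for the other $j$, we get
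\[
\mu(\ell^tR_G)\leq\Pr\left(Z\geq\E Z+t/2\right)+z^t\Pr\left(Z\leq\E Z-t/2\right).
\]
Hoeffding's inequality \cite{Hoe} states that $\Pr(Z-\E Z\geq y)$ and $\Pr(Z-\E Z\leq-y)$ are each at most $e^{-2y^2/a}$ for $y>0$. The lemma follows on taking $y=t/2$.
\end{proof}

\begin{lem}\label{affine}
Let
\begin{equation}\label{normal}
f=\sum_{i=1}^sc_i\prod_{j=1}^{m_i}(1+\ell_{ij}),
\end{equation}
where $c_i\in\F$ and the $\ell_{ij}$ are homogeneous linear forms. Let $\mathfrak a$ be the ideal of $R_G$ generated by the images of the powers $\ell_{ij}^t$. Then
\[
\mu\big(I_G(f)\big)\leq\mu(\mathfrak a)+s\,n\,z^ne^{2k}.
\]
\end{lem}

\begin{proof}
Consider one product $P=\prod_j(1+\ell_j)$ in \eqref{normal}, and let $|K|=k$. The first derivatives of each factor are constants, and each factor is a unit of $R_G$. So the image of $\partial_KP$ in $R_G$ is a linear combination of elements
\[
P\cdot\prod_{j\in J}(1+\ell_j)^{-1},\qquad |J|=k.
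\]
Modulo $\mathfrak a$, we have $(1+\ell_j)^{-1}=\sum_{i=0}^{t-1}(-\ell_j)^i$. Hence $\partial_KP\equiv Ph\pmod{\mathfrak a}$ for some $h\in R_G$ of degree at most $tk$. As $\mathfrak a$ is homogeneous, $I_G(P)$ lies in the sum of $\mathfrak a$ and the ideal generated by the homogeneous components of $P$ in the degrees $r$ with $\max\{0,d-tk\}\leq r\leq d$. There are at most $n$ such components, and each generates an ideal of weight at most $z^{d-tk}\leq z^ne^{2k}$. Now apply \eqref{basic} and \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $L$ be the size of the circuit. Since $\F$ is infinite, there is a matrix $X_0$ over $\F$ at which none of the factors vanishes. Then $f=\det(X+X_0)$ has an expression \eqref{normal} with $s\leq L$ and with at most $L$ distinct forms $\ell_{ij}$, each involving at most $b$ variables. The degree $n$ component of $f$ is $\Det$, so $I_G(f)=I_G(\Det)$ for every $G$.

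In both cases of the theorem, we shall choose positive integers $k$, $t$ and $r$ such that
\begin{equation}\label{conditions}
kt\leq\frac n{200}\qquad\text{and}\qquad L\left(\frac{2eb}{kr}\right)^r\leq\frac12.
\end{equation}
Let $\mathcal W$ be the family of all $r$-subsets of the supports of the $\ell_{ij}$. It has at most $L(eb/r)^r$ members, so \eqref{conditions} implies \eqref{small}. Take $G$ as in Theorem \ref{key}. Then the image of each $\ell_{ij}$ in $R_G$ involves fewer than $r$ variables. Since $n/(2ekt)\geq100/e>e^3$, it follows from \eqref{large} and Lemma \ref{affine} that
\begin{equation}\label{compare}
\frac{e^{6k}}{4n}\leq z^{-n}\mu(\mathfrak a)+L\,n\,e^{2k}.
\end{equation}

To prove (1), suppose that $L<\exp\left(\frac\varepsilon{30}\sqrt{n\log n}\right)$, and set
\[
k=\left\lfloor\frac{\sqrt{n\log n}}{20}\right\rfloor,\qquad
t=r=\left\lfloor\frac1{10}\sqrt{\frac n{\log n}}\right\rfloor.
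\]
For large $n$, we have $n/400\leq kt\leq n/200$, and so
\[
\left(\frac{2eb}{kr}\right)^r\leq\left(800e\,n^{-\varepsilon}\right)^r\leq n^{-\varepsilon r/2}
=\exp\left(-\Big(\frac\varepsilon{20}-o(1)\Big)\sqrt{n\log n}\right).
\]
Thus \eqref{conditions} holds. By Lemma \ref{power}, $\mathfrak a=0$. Then \eqref{compare} gives $L\geq e^{4k}/(4n^2)$, contrary to our assumption on $L$.

To prove (2), set
\[
k=\left\lfloor\frac{n}{10^5\sqrt b}\right\rfloor,\qquad
t=\left\lfloor\frac n{200k}\right\rfloor,\qquad
r=\left\lceil\frac{16b}k\right\rceil,
\]
and suppose that $L\leq e^k$. Note that $k\geq\lfloor10^{-5}n^{\varepsilon/2}\rfloor$ and $k^2\leq n\leq b$. For large $n$, it follows that
\[
t\geq\frac n{400k},\qquad 16k\leq r\leq\frac{17b}k,\qquad \frac{2eb}{kr}\leq\frac e8<\frac1e.
\]
Hence \eqref{conditions} holds. Furthermore, $z^{-n}=e^{n/t}\leq e^{400k}$ and
\[
\frac{t^2}{2r}\geq\frac{n^2}{34\cdot400^2\,kb}\geq\frac{10^{10}\,k}{34\cdot400^2}>1800k.
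\]
By Lemma \ref{power} and \eqref{basic},
\[
z^{-n}\mu(\mathfrak a)\leq e^{400k}\cdot2Le^{-1800k}\leq2.
\]
Now \eqref{compare} gives $e^{6k}\leq4n(2+ne^{3k})$, which is false for large $n$. We conclude that $L>e^k\geq\exp\left(10^{-6}\,n/\sqrt b\right)$.
\end{proof}

\end{document}
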